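\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Id}{Id}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
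\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc A Galerkin proof of existence and consistency for fluid-poro(visco)elastic structure interaction with nonlinear geometric coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuan, \v{C}ani\'c and Muha on the existence of weak solutions to a regularized moving boundary problem in which a two-dimensional Navier-Stokes fluid is coupled to a Biot medium across a permeable elastic plate. The fluid velocity is approximated by divergence-free polynomials in the physical coordinates, restricted to the unknown domain. The coupled problem then becomes an ordinary differential equation with an exact energy law, and the theorems of Arzel\`a-Ascoli and Rellich supply the strong convergence that is needed. The same point of view gives a short proof of their weak-classical consistency theorem, and shows that it also holds without viscoelasticity.
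\end{abstract}

\section{Introduction and motivation}

This paper concerns a two-dimensional fluid-poroelastic structure interaction (FPSI) problem with a moving interface. An incompressible viscous fluid lies below a Biot medium. The two are separated by a reticular plate, that is, a perforated elastic plate through which fluid passes freely. The position of the plate is unknown and determines both domains. Models of this kind are used for arterial walls and for encapsulated bioartificial organs.

The problem is due to Kuan, \v{C}ani\'c and Muha \cite{KCM0,KCM}. Finite energy gives only $H^1$ control of the Biot displacement, which is too little to define the Jacobian terms in the weak formulation. They therefore mollify the displacement at a scale $\delta$ in those terms, and prove two results.
\begin{enumerate}
\item \textbf{Existence} \cite[Theorems 3.1 and 5.1]{KCM}, their main theorem. The regularized problem has a finite energy weak solution, which persists until the geometry degenerates.
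\item \textbf{Weak-classical consistency} \cite[Theorem 10.1]{KCM}. If the medium is viscoelastic and the original problem has a smooth solution, the weak solutions converge to it as $\delta\to0$.
\end{enumerate}
Their existence proof discretizes time and splits the plate from the other equations. Successive velocities live on different domains, so the proof uses a generalized Aubin-Lions theorem for moving domains. It also has separate compactness arguments for the solid velocities and the pore pressure. Their consistency proof transports each velocity to the domain of the other, mollifies in time along the moving domain, and estimates eighteen groups of terms.

We derive both results from one observation. Since the plate is permeable and the fluid may slip along it, \emph{the velocity space carries no constraint at the interface}. A divergence-free field in the plane that vanishes on the rigid walls is therefore a legitimate velocity wherever the interface may be. We use this three times.
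\begin{itemize}
\item A fixed space of polynomial fields can serve as the Galerkin space. The interface enters only through the coefficients of an ordinary differential equation, so no splitting or fixed point argument is needed.
\item The integrals of the approximate velocities against a fixed polynomial are equicontinuous in time. With Rellich's theorem this gives strong convergence of the fluid velocity. The other velocities and the pressure need only converge weakly.
\item A smooth extension of a classical velocity is a test function for the weak solution. Consistency then follows from one relative energy inequality.
\end{itemize}
No result of \cite{KCM} is used. Apart from standard facts about Sobolev spaces and ordinary differential equations, we rely only on Korn's inequality on a fixed Lipschitz domain.

\section{Literature review}

For fluid-Biot systems with a fixed interface, see \cite{Sho,Ces,BCMW} for weak solutions and \cite{BHR} for strong solutions. For a fluid bounded by a moving impermeable plate or shell, weak solutions were constructed by combining Galerkin approximation with a fixed point for the geometry \cite{CDEG,LR}, and by operator splitting \cite{MC13}. Recent results with slip include \cite{CKS,MR}. In these moving boundary problems a kinematic constraint ties the fluid test functions to those of the structure, and our construction does not apply to them.

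The closest work is \cite{KCM}, which combines the scheme of \cite{MC13} with the compactness theorem of \cite{MC19}. Brandt, \v{C}ani\'c and Muha \cite{BCM} extend its existence result to three dimensions by the same strategy. Direct fluid-Biot contact is treated in \cite{KCM2} as a limit of vanishing plate thickness. We know of no proof for the present model that avoids splitting.

Several ingredients below are borrowed. The model, its regularization and its energy law come from \cite{KCM}, as do the mollification estimates and the bootstrap in Section~\ref{sec:boot}. It is also observed in \cite[Section 9.2]{KCM} that fluid \emph{test functions} decouple from the structure and can be restricted from a fixed larger domain. Our step is to build the approximate \emph{solutions} from such fields. Working in a fixed larger domain is an old device \cite{FS}. Our compactness argument is a moving domain version of Hopf's \cite{Hopf}, and uniform Korn inequalities for compact families of domains appear in \cite{Vel}. The relative energy method is classical \cite{Daf}. It is applied to fluid-plate interaction through a change of variables in \cite{SS}, and to two-phase flow in Eulerian coordinates in \cite{FH}.

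\section{Description of the main problem}

Let $\Omega_b=(0,L)\times(0,R)$, and identify $\Gamma=(0,L)$ with its bottom side. For a plate displacement $\omega:\Gamma\to(-R,R)$ that vanishes at the endpoints, put
\[
\Omega^\omega=\{(x,y):0<x<L,\ -R<y<\omega(x)\},\qquad \bn^\omega=(-\partial_x\omega,1),\qquad \btau^\omega=(1,\partial_x\omega).
\]
The bottom and the two vertical sides of $\Omega^\omega$ are its \emph{walls}. They do not depend on $\omega$. On $\Gamma$, fluid quantities are evaluated at $(x,\omega(x))$, Biot quantities are evaluated at $(x,0)$, and integrals are taken with respect to $dx$. The constants $\rho_b,\rho_p,\mu_e,\lambda_e,\alpha,c_0,\kappa,\nu$ are positive, and $\mu_v,\lambda_v,\beta\ge0$. We write $D$ for the symmetrized gradient.

\subsection{The Biot, plate and Navier-Stokes equations}

The Biot displacement $\bet$, its velocity $\bxi=\partial_t\bet$ and the pore pressure $p$ are defined on $\Omega_b$. For a matrix $F$ with $\det F>0$, let $\cof F=(\det F)F^{-t}$ and $A(F)=\kappa(\det F)F^{-1}F^{-t}$. In Lagrangian coordinates, with $F=I+\nabla\bet$, the Biot equations read
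\begin{equation}\label{biot}
\rho_b\partial_t\bxi=\nabla\cdot S_b,\qquad c_0\partial_tp+\alpha\cof F:\nabla\bxi=\nabla\cdot(A(F)\nabla p)\qquad\text{in }\Omega_b,
\end{equation}
where
\[
S_b=S_e(\bet)+2\mu_vD(\bxi)+\lambda_v(\nabla\cdot\bxi)I-\alpha p\cof F,\qquad S_e(\bet)=2\mu_eD(\bet)+\lambda_e(\nabla\cdot\bet)I.
\]
The fluid has velocity $\bu$, pressure $\pi$ and stress $\sigma_f=2\nu D(\bu)-\pi I$, and the plate has velocity $\zeta=\partial_t\omega$. They satisfy
\begin{align}
\partial_t\bu+(\bu\cdot\nabla)\bu&=\nabla\cdot\sigma_f,\quad\nabla\cdot\bu=0&&\text{in }\Omega^{\omega(t)},\label{ns}\\
\rho_p\partial_t\zeta+\partial_x^4\omega&=(S_b\be_y-\sigma_f\bn^\omega)\cdot\be_y&&\text{on }\Gamma.\label{plate}
\end{align}

\subsection{The coupling, boundary and initial conditions}

We collect the unknowns as $X=(\bet,\omega)$ and $U=(\bu,\bxi,\zeta,p)$. The flux through the plate and the slip along it are measured by
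\[
m(U)=(\bu-\zeta\be_y)\cdot\bn^\omega,\qquad s(U)=(\bu-\zeta\be_y)\cdot\btau^\omega.
\]
On $\Gamma$ we require
\begin{equation}\label{coupling}
\bet=\omega\be_y,\qquad m(U)=-A(F)\nabla p\cdot\be_y,\qquad
\sigma_f\bn^\omega=\big(\tfrac12|\bu|^2-p\big)\bn^\omega-\beta s(U)\frac{\btau^\omega}{|\btau^\omega|}.
\end{equation}
The second condition is conservation of fluid mass. The third combines the balance of pressure with the Beavers-Joseph-Saffman condition. The plate is clamped, $\bu$ vanishes on the walls, and $\bet$ and $p$ vanish on $\partial\Omega_b\setminus\Gamma$. The initial data are $X_0=(\bet_0,\omega_0)$ and $U_0=(\bu_0,\bxi_0,\zeta_0,p_0)$.

\subsection{Preview of the main results}

Theorem~\ref{thm:exist} gives a weak solution of the regularized problem, with the energy inequality, up to the first degeneration of the geometry. It covers the elastic and viscoelastic cases, and the initial velocities need only be in $L^2$. Theorem~\ref{thm:cons} shows that, for small $\delta$, these solutions exist as long as a given classical solution and stay within $C\delta^{3/2}$ of it in the energy norm. Unlike \cite[Theorem 10.1]{KCM}, it allows $\mu_v=\lambda_v=0$.

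\section{Regularized weak solution and statement of existence result}

\subsection{The regularized geometry}\label{sec:geom}

Define
\begin{align*}
V_f^\omega&=\{\bv\in H^1(\Omega^\omega)^2:\ \nabla\cdot\bv=0,\ \bv=0\text{ on the walls}\},\\
V_p&=\{r\in H^1(\Omega_b):\ r=0\text{ on }\partial\Omega_b\setminus\Gamma\},\\
W&=\{(\bpsi,\varphi)\in V_p^2\times H_0^2(\Gamma):\ \bpsi=\varphi\be_y\text{ on }\Gamma\},\qquad \cH=L^2(\Omega_b)^2\times L^2(\Gamma).
\end{align*}
Fix $0<\delta<\min(L,R)$ and a smooth radial kernel $\varrho$ of integral one supported in the unit disc. Given $X=(\bet,\omega)\in W$, extend $\bet$ below $\Gamma$ by $2\omega(x)\be_y-\bet(x,-y)$, and then by odd reflection across $y=R$, $x=0$ and $x=L$. Let $\bet^\delta$ be the convolution of this extension with $\delta^{-2}\varrho(\cdot/\delta)$. The regularization of \cite{KCM} consists in taking, from now on,
\[
F=I+\nabla\bet^\delta.
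\]
The map $X\mapsto\bet^\delta$ is linear and bounded from the norm of $\cH$ to $C^1(\overline\Omega_b)$. The first component of the extension is odd in $y$ near $\Gamma$, so $F_{11}=1$ on $\Gamma$. Since the rows of $\cof F$ are divergence free, integrating $\cof F:\nabla(r\bpsi)$ gives
\begin{equation}\label{piola}
\int_{\Omega_b}\bpsi\cdot(\cof F)\nabla r+\int_\Gamma\varphi r=-\int_{\Omega_b}r\cof F:\nabla\bpsi,\qquad(\bpsi,\varphi)\in W,\ r\in V_p.
\end{equation}

We call $X\in W$ \emph{admissible} if $\max|\omega|<R$ and $\Id+\bet^\delta$ is injective with positive Jacobian on $\overline\Omega_b$. This condition is open for the norm
\[
\|X\|_*=\|\bet\|_{L^2(\Omega_b)}+\|\omega\|_{C^1(\overline\Gamma)}.
\]
Indeed, an injective $C^1$ map $\Psi$ with positive Jacobian on the closed rectangle satisfies $|\Psi(z)-\Psi(z')|\ge c|z-z'|$ for some $c>0$. By convexity of the rectangle, it stays injective under any perturbation whose gradient is smaller than $c$.

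The embedding of $W$ into the norm $\|\cdot\|_*$ is compact. Moreover $\|\omega\|_{C^1}\le C\|\omega\|_{L^2}^{1/4}\|\omega\|_{H^2}^{3/4}$, so a curve that is bounded in $W$ and Lipschitz in $\cH$ is H\"older continuous for $\|\cdot\|_*$.

\subsection{Functional spaces and definition of weak solutions}

For $U=(\bu,\bxi,\zeta,p)$ and $V=(\bv,\bpsi,\varphi,r)$, and for a given geometry $(\omega,F)$, set
\begin{align*}
(U,V)_\omega&=\int_{\Omega^\omega}\bu\cdot\bv+\int_{\Omega_b}(\rho_b\,\bxi\cdot\bpsi+c_0\,pr)+\rho_p\int_\Gamma\zeta\varphi,\qquad\|U\|_\omega^2=(U,U)_\omega,\\
a(X,V)&=\int_{\Omega_b}S_e(\bet):\nabla\bpsi+\int_\Gamma\partial_x^2\omega\,\partial_x^2\varphi,\\
a_v(\bxi,\bpsi)&=\int_{\Omega_b}\big(2\mu_vD(\bxi):D(\bpsi)+\lambda_v(\nabla\cdot\bxi)(\nabla\cdot\bpsi)\big),\\
\cC(U,V)&=-\int_{\Omega^\omega}((\bu\cdot\nabla)\bv)\cdot\bu+\int_\Gamma\big(m(U)\,\bu\cdot\bv-\tfrac12|\bu|^2m(V)\big),\\
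\cD(U,V)&=2\nu\int_{\Omega^\omega}D(\bu):D(\bv)+\beta\int_\Gamma\frac{s(U)s(V)}{|\btau^\omega|}+a_v(\bxi,\bpsi)+\int_{\Omega_b}A(F)\nabla p\cdot\nabla r,\\
\cB(p,V)&=\alpha\int_{\Omega_b}\bpsi\cdot(\cof F)\nabla p+\int_\Gamma p\,\big(\alpha\varphi+m(V)\big),\\
\cL(U,V)&=\cD(U,V)+\cB(p,V)-\cB(r,U).
\end{align*}
In particular $\cL(U,U)=\cD(U,U)$. The form $a$ involves only the components $(\bpsi,\varphi)$ of $V$, and we also regard it as a symmetric form on $W$. The energy is $E=\frac12\|U\|_\omega^2+\frac12a(X,X)$, and $E_0$ is its value on the initial data.

To compare functions on different fluid domains we write $\hat\bv=\bv\circ\Phi^\omega$, where
\[
\Phi^\omega(x,y)=\big(x,\ y+(1+y/R)\,\omega(x)\big)
\]
maps the rectangle $\Omega_f=(0,L)\times(-R,0)$ onto $\Omega^\omega$.

Let $\omega\in C([0,T];C^1(\overline\Gamma))$ vanish at the endpoints of $\Gamma$ and satisfy $|\omega|<R$. Put $Q=\{(t,x,y):0<t<T,\ (x,y)\in\Omega^{\omega(t)}\}$. A \emph{fluid test field} is a field $\bv$ on $Q$ with $\bv(t)\in V_f^{\omega(t)}$ for all $t\in[0,T]$ and
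\begin{equation}\label{testclass}
\bv,\ \nabla\bv\in C([0,T];L^2(\R^2)),\qquad\partial_t\bv\in L^2_tL^1_xL^2_y.
\end{equation}
Here weak derivatives are taken in $Q$, and the three functions are then extended by zero. A \emph{test function} is a tuple $V=(\bv,\bpsi,\varphi,r)$ that vanishes near $t=T$, in which $\bv$ is a fluid test field and $(\bpsi,\varphi,r)\in C^1([0,T];W\times V_p)$.

\begin{definition}\label{def:weak}
A pair $(X,U)$ is a \emph{weak solution of the regularized problem} on $[0,T^*)$ if the following hold for every $T<T^*$.
\begin{enumerate}
\item $X\in L^\infty(0,T;W)\cap W^{1,\infty}(0,T;\cH)$, $X(0)=X_0$, $\partial_tX=(\bxi,\zeta)$, and $X(t)$ is admissible for every $t$. The distributions $\mu_vD(\bxi)$ and $\lambda_v\nabla\cdot\bxi$ belong to $L^2((0,T)\times\Omega_b)$.
\item $\hat\bu\in L^\infty(0,T;L^2(\Omega_f))\cap L^2(0,T;H^1(\Omega_f))$ and $\bu(t)\in V_f^{\omega(t)}$ for almost every $t$. Also $p\in L^\infty(0,T;L^2(\Omega_b))\cap L^2(0,T;V_p)$.
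\item For every test function $V$,
\begin{equation}\label{weak}
\int_0^T\Big[-(U,\partial_tV)_\omega+\cC(U,V)+\cL(U,V)+a(X,V)\Big]dt=(U_0,V(0))_{\omega_0}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
Equation \eqref{weak} is the equation of \cite[Definition 5.4]{KCM} with its terms regrouped. To recover their form, change variables by $\Id+\bet^\delta$ in the Biot integrals containing $F$, apply \eqref{piola} to $\cB(p,V)$, and use
\[
\int_{\Omega^\omega}\big[((\bu\cdot\nabla)\bu)\cdot\bv+((\bu\cdot\nabla)\bv)\cdot\bu\big]=\int_\Gamma(\bu\cdot\bn^\omega)\,\bu\cdot\bv.
\]
Their fluid test functions have $\hat\bv\in C^1([0,T];H^1(\Omega_f))$. These satisfy \eqref{testclass}, because
\[
\partial_t\bv=(\partial_t\hat\bv)\circ(\Phi^\omega)^{-1}-\frac{R+y}{R+\omega}\,\zeta\,\partial_y\bv,\qquad\zeta\in L^\infty(0,T;L^2(\Gamma)).
\]
If $\mu_v>0$, Korn's inequality applied to difference quotients in time gives $\bet\in H^1(0,T;H^1(\Omega_b))$. This regularity is listed in the solution space of \cite{KCM}. As in Section 8.3 there, it is meant only for the viscoelastic case.
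\end{remark}

The constants in our estimates depend on the geometry through a number $M$ such that
\begin{equation}\label{M}
\|\omega\|_{H^2(\Gamma)}\le M,\qquad|\omega|\le R-1/M,\qquad|F|\le M,\qquad\det F\ge1/M.
\end{equation}
We use Korn's inequality in the following form \cite[Section 6.15]{Ciarlet}. On a bounded Lipschitz domain, $\|\bv\|_{H^1}\le C\|D(\bv)\|_{L^2}$ for all fields that vanish on a fixed boundary segment. In particular, $a(X,X)^{1/2}$ is an equivalent norm on $W$.

\begin{lemma}\label{lem:korn}
If \eqref{M} holds, $\bv\in V_f^\omega$ and $r\in V_p$, then, with $C$ depending on the geometry only through $M$,
\begin{gather*}
\|\bv\|_{H^1(\Omega^\omega)}^2+\|r\|_{H^1(\Omega_b)}^2\le C\,\cD(V,V),\qquad
\|\bv\|_{L^2(\Gamma)}^2\le C\|\bv\|_{L^2(\Omega^\omega)}\|\bv\|_{H^1(\Omega^\omega)},\\
\|\bv\|_{L^4(\Omega^\omega)}+\|\bv\|_{L^4(\Gamma)}+\|\bv\|_{L^\infty_xL^2_y}\le C\|\bv\|_{H^1(\Omega^\omega)}.
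\end{gather*}
\end{lemma}

\begin{proof}
The maps $\Phi^\omega$ are uniformly bi-Lipschitz, so the last two inequalities follow from the same ones on $\Omega_f$. The bound for $r$ follows from $A(F)\ge cI$ and Poincar\'e's inequality. Finally, consider the operator
\[
\hat\bv\mapsto\operatorname{sym}\big(\nabla\hat\bv\,(\nabla\Phi^\omega)^{-1}\big)=D(\bv)\circ\Phi^\omega
\]
from the $H^1(\Omega_f)$ fields that vanish on the bottom into $L^2(\Omega_f)$. For each $\omega$ it is bounded below, by Korn's inequality on $\Omega^\omega$. It depends continuously in operator norm on $\omega\in C^1(\overline\Gamma)$, and \eqref{M} confines $\omega$ to a compact subset of $C^1(\overline\Gamma)$. Hence the lower bound is uniform.
\end{proof}

By Lemma~\ref{lem:korn} and H\"older's inequality, every term of \eqref{weak} is finite and depends continuously on $V$ in the norms of \eqref{testclass} and of $C^1([0,T];W\times V_p)$. For the term $\bu\cdot\partial_t\bv$ one pairs $L^2_tL^\infty_xL^2_y$ with $L^2_tL^1_xL^2_y$.

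\subsection{Statement of the existence result}

\begin{theorem}\label{thm:exist}
Let $X_0\in W$ be admissible. Let $\bu_0\in L^2(\Omega^{\omega_0})^2$, $(\bxi_0,\zeta_0)\in\cH$ and $p_0\in L^2(\Omega_b)$. Then there are $T^*\in(0,\infty]$ and a weak solution of the regularized problem on $[0,T^*)$ such that
\begin{equation}\label{energy}
E(t)+\int_0^t\cD(U,U)\le E_0\qquad\text{for almost every }t<T^*.
\end{equation}
If $T^*<\infty$, then $X(t)$ converges for $\|\cdot\|_*$, as $t\uparrow T^*$, to some $X(T^*)\in W$ that is not admissible. That is, the plate touches $y=\pm R$, or $\Id+\bet^\delta$ ceases to be a diffeomorphism of $\overline\Omega_b$ onto its image.
\end{theorem}

The data allowed here include those of \cite[Theorem 5.1]{KCM}. Any $T\in(0,T^*)$ gives the local solution asserted there.

\section{The Galerkin scheme}

\subsection{Polynomial velocity fields}

Write $\nabla^\perp=(\partial_y,-\partial_x)$ and $\chi(x,y)=x^2(L-x)^2(y+R)^2$, and let
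\[
\cP_N=\{\nabla^\perp(\chi P):\ P\text{ a polynomial in }(x,y)\text{ of degree at most }N\},\qquad\cP=\bigcup_N\cP_N.
\]
These fields belong to $V_f^\omega$ for every $\omega$. They are also dense, in the following sense.

\begin{lemma}\label{lem:dense}
Every fluid test field is a limit, in the norms \eqref{testclass}, of restrictions to $Q$ of fields $\nabla^\perp(\chi P)$ with $P$ a polynomial in $(t,x,y)$. In particular, $\cP$ is dense in $V_f^\omega$ for each fixed $\omega\in H_0^2(\Gamma)$ with $|\omega|<R$.
\end{lemma}

\begin{proof}
Extend $\omega$ by zero for $x\notin\Gamma$, and extend $\bv$ by zero across the walls. Then extend both as constants in time for $t\le0$ and $t\ge T$. Now $\bv$ is divergence free on $\{y<\omega(t,x)\}\subset\R^3$, and its weak derivatives there are the extensions of its derivatives in $Q$.

We first move the support away from the walls and enlarge the domain past the interface. Let $\Lambda=\sup|\partial_x\omega|$, and for small $h>0$ set
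\[
G_h(x,y)=\big(x+h(x-L/2),\ y-(1+\Lambda L)h\big),\qquad\bv_h=\big(v_1,(1+h)v_2\big)\circ G_h.
\]
The map $G_h$ sends $\{|x-L/2|<L,\ y<\omega(t,x)+h\}$ into $\{y<\omega(t,x)\}$. So $\bv_h$ is defined and divergence free on a neighborhood of $\overline Q$, and it vanishes near the planes $x=0$, $x=L$ and $y=-R$.

Mollify $\bv_h$ in $(t,x,y)$ with a radius small enough to preserve these properties, and call the result $\bw$. Up to factors $1+O(h)$, the restrictions of $\bw,\nabla\bw,\partial_t\bw$ to $Q$ arise from the zero extensions of $\bv,\nabla\bv,\partial_t\bv$ by composition with $G_h$ and mollification. Translations and dilations act continuously on the spaces in \eqref{testclass}. Hence $\bw\to\bv$ in those norms as $h$ and the radius tend to zero.

The function $\phi(t,x,y)=\int_{-R}^yw_1(t,x,y')\,dy'$ satisfies $\nabla^\perp\phi=\bw$ and vanishes near the zero set of $\chi$. Thus $\phi/\chi$ is smooth near $\overline Q$. By the Weierstrass theorem it is a limit of polynomials in $C^2(\overline Q)$, which proves the first assertion. For the second, take $\omega$ and $\bv$ independent of $t$.
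\end{proof}

\subsection{Approximate solutions and their energy}

Choose increasing finite-dimensional subspaces $W_N\subset W$ and $Y_N\subset V_p$ with dense unions and with $X_0\in W_1$. Put $\cV_N=\cP_N\times W_N\times Y_N$. We look for admissible $X_N(t)\in W_N$ and for $U_N(t)\in\cV_N$ such that $\partial_tX_N=(\bxi_N,\zeta_N)$ and
\begin{equation}\label{galerkin}
\frac{d}{dt}(U_N,V)_{\omega_N}+\cC(U_N,V)+\cL(U_N,V)+a(X_N,V)=0\qquad\text{for all }V\in\cV_N.
\end{equation}
The forms are evaluated in the geometry $(\omega_N,F_N)$ of $X_N(t)$. We take $X_N(0)=X_0$, and we let $U_N(0)$ be the $(\cdot,\cdot)_{\omega_0}$-orthogonal projection of $U_0$ onto $\cV_N$.

\begin{proposition}\label{prop:ode}
This problem has a solution on a maximal interval $[0,T_N)$, and
\begin{equation}\label{energyN}
E_N(t)+\int_0^t\cD(U_N,U_N)=E_N(0)\le E_0.
\end{equation}
If $T_N<\infty$, then $X_N(t)$ has a limit $X_N(T_N)\in W_N$ that is not admissible.
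\end{proposition}

\begin{proof}
A polynomial that vanishes on an open set is zero, so the Gram matrix of $(\cdot,\cdot)_\omega$ on $\cV_N$ is positive definite. This matrix and all other coefficients in \eqref{galerkin} are smooth functions of $X_N$ on the open set of admissible elements of $W_N$. The Picard-Lindel\"of theorem therefore gives a maximal solution.

We drop the index $N$. Differentiating the upper limit of the $y$-integral gives
\begin{equation}\label{reynolds}
\frac d{dt}\int_{\Omega^\omega}g=\int_{\Omega^\omega}\partial_tg+\int_\Gamma\zeta g
\end{equation}
for $C^1$ functions $g$. Since $\bu$ is divergence free and vanishes on the walls,
\[
\cC(U,U)=-\frac12\int_\Gamma(\bu\cdot\bn^\omega)|\bu|^2+\frac12\int_\Gamma m(U)|\bu|^2=-\frac12\int_\Gamma\zeta|\bu|^2.
\]
Expand the time derivative in \eqref{galerkin} by \eqref{reynolds}, and then take $V=U(t)$. This gives
\[
(\partial_tU,U)_\omega+\frac12\int_\Gamma\zeta|\bu|^2+a(X,\partial_tX)+\cD(U,U)=0.
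\]
By \eqref{reynolds} the first three terms add up to $dE/dt$. The projection does not increase the energy, so \eqref{energyN} follows.

In particular $\partial_tX_N$ is bounded, so $X_N$ has a limit at $T_N$ if $T_N<\infty$. If that limit were admissible, the Gram matrices would stay uniformly positive definite. Then $U_N$ would be bounded by \eqref{energyN}, and the solution could be continued.
\end{proof}

\section{Compactness arguments}

\subsection{Compactness for the displacements}

If $T_N<\infty$, set $X_N(t)=X_N(T_N)$ for $t\ge T_N$. By \eqref{energyN}, the curves $X_N$ are uniformly bounded in $W$ and uniformly Lipschitz in $\cH$ on $[0,\infty)$. By Section~\ref{sec:geom} and the Arzel\`a-Ascoli theorem, a subsequence converges for $\|\cdot\|_*$, locally uniformly in time, to a curve $X$ with the same bounds. Define
\[
T^*=\inf\{t\ge0:\ X(t)\text{ is not admissible}\}\in[0,\infty].
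\]
Admissibility is an open condition. Hence $T^*>0$, and $X(T^*)$ is not admissible if $T^*<\infty$.

Fix $T<T^*$. The set $X([0,T])$ is compact and consists of admissible elements. So for large $N$ every $X_N(t)$ with $t\le T$ is admissible, which forces $T_N>T$. Moreover,
\begin{equation}\label{geomconv}
\omega_N\to\omega,\qquad\partial_x\omega_N\to\partial_x\omega,\qquad F_N\to F\qquad\text{uniformly for }t\le T,
\end{equation}
and \eqref{M} holds with one $M$ for all large $N$.

Write $\hat\bu_N=\bu_N\circ\Phi^{\omega_N}$. By \eqref{energyN} and Lemma~\ref{lem:korn}, along a further subsequence,
\begin{equation}\label{weakconv}
\begin{aligned}
\hat\bu_N\rightharpoonup\hat\bu,\quad p_N&\rightharpoonup p&&\text{weakly in }L^2_tH^1\text{ and weakly* in }L^\infty_tL^2,\\
X_N&\rightharpoonup X&&\text{weakly* in }L^\infty_tW\cap W^{1,\infty}_t\cH,\\
\big(\mu_vD(\bxi_N),\lambda_v\nabla\cdot\bxi_N\big)&\rightharpoonup\big(\mu_vD(\bxi),\lambda_v\nabla\cdot\bxi\big)&&\text{weakly in }L^2_tL^2,
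\end{aligned}
\end{equation}
where $(\bxi,\zeta)=\partial_tX$. Here and below, a diagonal argument gives one subsequence for all $T<T^*$. Let $\bu=\hat\bu\circ(\Phi^\omega)^{-1}$. The constraint $\operatorname{tr}\big(\nabla\hat\bu_N(\nabla\Phi^{\omega_N})^{-1}\big)=0$ passes to the limit by \eqref{geomconv}, and so do the conditions on the walls. Thus items 1 and 2 of Definition~\ref{def:weak} hold.

\subsection{Compactness for the fluid velocity}

\begin{proposition}\label{prop:compact}
Along a subsequence, $\hat\bu_N\to\hat\bu$ strongly in $L^2(0,T;L^2(\Omega_f))$, and the traces converge strongly in $L^2(0,T;L^2(\Gamma))$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (The moments converge uniformly).} For $\bv\in\cP$, let
\[
g_N^{\bv}(t)=\int_{\Omega^{\omega_N(t)}}\bu_N(t)\cdot\bv.
\]
For large $N$ we may take $V=(\bv,0,0,0)$ in \eqref{galerkin}. The norms $\|\hat\bu_N\|_{L^2}$ and $\|\zeta_N\|_{L^2}$ are bounded, and $\|\bu_N\|_{L^2(\Gamma)}^2\le C\|\hat\bu_N\|_{H^1}$ by Lemma~\ref{lem:korn}. Hence
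\[
\Big|\frac d{dt}g_N^{\bv}\Big|\le C_{\bv}\big(1+\|\hat\bu_N\|_{H^1}+\|p_N\|_{H^1}\big),
\]
and $g_N^{\bv}$ is bounded in $H^1(0,T)$. The space $\cP$ has a countable basis. So along a subsequence, $g_N^{\bv}$ converges uniformly on $[0,T]$ to a continuous function $g^{\bv}$, for every $\bv\in\cP$.

\textbf{Step 2 (The moments control the velocity).} We claim that for every $\varepsilon>0$, all sufficiently large $N,N'$ and all $t\in[0,T]$,
\begin{equation}\label{friedrichs}
\|\hat\bu_N(t)-\hat\bu_{N'}(t)\|_{L^2}\le\varepsilon\big(1+\|\hat\bu_N(t)\|_{H^1}+\|\hat\bu_{N'}(t)\|_{H^1}\big).
\end{equation}
Otherwise \eqref{friedrichs} fails for some $\varepsilon$ along sequences $N_j,N_j'\to\infty$ and $t_j\to t$. Its left side is bounded, so $\hat\bu_{N_j}(t_j)$ and $\hat\bu_{N'_j}(t_j)$ are bounded in $H^1(\Omega_f)$. By Rellich's theorem we may assume that they converge, weakly in $H^1$ and strongly in $L^2$, to limits $\hat\bw$ and $\hat\bw'$ with $\|\hat\bw-\hat\bw'\|_{L^2}\ge\varepsilon$.

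Both $\omega_{N_j}(t_j)$ and $\omega_{N'_j}(t_j)$ tend to $\omega(t)$ in $C^1(\overline\Gamma)$. Hence the corresponding fields $\bw,\bw'$ on $\Omega^{\omega(t)}$ belong to $V_f^{\omega(t)}$. By Step 1,
\[
\int_{\Omega^{\omega(t)}}\bw\cdot\bv=g^{\bv}(t)=\int_{\Omega^{\omega(t)}}\bw'\cdot\bv\qquad\text{for all }\bv\in\cP.
\]
Lemma~\ref{lem:dense} now gives $\bw=\bw'$, a contradiction.

\textbf{Step 3 (Conclusion).} Squaring \eqref{friedrichs} and integrating in time shows that $\hat\bu_N$ is a Cauchy sequence in $L^2(0,T;L^2(\Omega_f))$. The traces converge because $\|\hat\bv\|_{L^2(\Gamma)}^2\le C\|\hat\bv\|_{L^2}\|\hat\bv\|_{H^1}$ and $\hat\bu_N-\hat\bu$ is bounded in $L^2_tH^1$.
\end{proof}

\section{Passing to the limit in the regularized weak formulation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
It remains to prove \eqref{weak} and \eqref{energy}. Let $V\in C^1([0,T];\cV_k)$ vanish near $t=T$. For large $N$, the product rule, \eqref{galerkin} and the choice of $U_N(0)$ show that $(X_N,U_N)$ satisfies \eqref{weak} for this $V$.

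Write the fluid integrals over $\Omega_f$ by means of $\Phi^{\omega_N}$. All geometric coefficients converge uniformly by \eqref{geomconv}, and so do the compositions of $\bv$, $\nabla\bv$ and $\partial_t\bv$ with $\Phi^{\omega_N}$. Apart from these coefficients, the terms outside $\cC$ are linear in the unknowns, so they converge by \eqref{weakconv}. The form $\cC$ contains only the products $\hat\bu_N\otimes\hat\bu_N$, in $\Omega_f$ and on $\Gamma$, and $\zeta_N\hat\bu_N$ on $\Gamma$. These converge weakly in $L^1$ by Proposition~\ref{prop:compact} and \eqref{weakconv}. Hence $(X,U)$ satisfies \eqref{weak} for this $V$.

Now let $V$ be any test function. Approximate $\bv$ by Lemma~\ref{lem:dense}, and approximate $(\bpsi,\varphi,r)$ by its orthogonal projections onto $W_k\times Y_k$. Multiply the approximations by a fixed cutoff in time that equals one on the support of $V$ and vanishes near $T$. The continuity noted after Lemma~\ref{lem:korn} then gives \eqref{weak} for $V$.

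Finally, multiply \eqref{energyN} by a continuous function $\theta(t)\ge0$ and integrate over $(0,T)$. After the change of variables, each term on the left is the squared weighted $L^2$ norm of a weakly convergent sequence. By lower semicontinuity,
\[
\int_0^T\theta(t)\Big(E(t)+\int_0^t\cD(U,U)\Big)dt\le E_0\int_0^T\theta(t)\,dt.
\]
Since $\theta$ is arbitrary, \eqref{energy} follows.
\end{proof}

\section{Weak-classical consistency}

\subsection{Notation}

Let $(\bar X,\bar U)$, with fluid pressure $\bar\pi$, be a \emph{classical solution} on $[0,T]$. This means that it is smooth up to the boundary and satisfies \eqref{biot}--\eqref{coupling} and the boundary conditions, with $\bar F=I+\nabla\bar\bet$. It also means that $|\bar\omega|<R$ and that $\Id+\bar\bet(t)$ is injective with positive Jacobian on $\overline\Omega_b$.

Extend $\bar\bu$ and $\bar\pi$ smoothly to $[0,T]\times\R^2$. Then replace $\bar\bu$ by $\nabla^\perp\int_{-R}^y\bar u_1\,dy'$. This does not change $\bar\bu$ on $\Omega^{\bar\omega(t)}$ and makes it divergence free everywhere. Since the walls do not depend on $\omega$, the field $\bar\bu$ is a fluid test field for \emph{every} $\omega$.

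For a weak solution $(X,U)$ of the regularized problem with the same initial data, put
\[
Z=U-\bar U,\qquad\bw=\bu-\bar\bu,\qquad\cE=\tfrac12\|Z\|_\omega^2+\tfrac12a(X-\bar X,X-\bar X).
\]
All forms are evaluated in the geometry $(\omega,F)$ of the weak solution unless stated otherwise.

\subsection{Statement of the result}

\begin{theorem}\label{thm:cons}
Let $\mu_v,\lambda_v\ge0$, and let a classical solution on $[0,T]$ be given. There are $\delta_0>0$ and $C$ such that, for $\delta<\delta_0$, its initial displacement is admissible, and every weak solution with the properties in Theorem~\ref{thm:exist} and the same initial data satisfies $T^*>T$ and
\begin{equation}\label{rate}
\cE(t)+\int_0^t\cD(Z,Z)\le C\delta^3\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

Here $U$ stands for its weakly continuous representative, which is specified at the end of the proof.

\begin{remark}
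The energy difference in \cite[Theorem 10.1]{KCM} is written with the field
\[
\bar\bu^\sharp(x,y)=\begin{pmatrix}\gamma&0\\-(R+y)\partial_x\gamma&1\end{pmatrix}\bar\bu\big(x,\gamma(R+y)-R\big),\qquad\gamma=\frac{R+\bar\omega}{R+\omega},
\]
in place of our extension $\bar\bu$. This field is a smooth function of $(t,x,y,\gamma,\partial_x\gamma)$, and it equals $\bar\bu$ when $(\gamma,\partial_x\gamma)=(1,0)$. Thus
\[
\|\bar\bu^\sharp-\bar\bu\|_{H^1(\Omega^\omega)}\le C\|\gamma-1\|_{H^2}\le C\|\omega-\bar\omega\|_{H^2}\le C\delta^{3/2}.
\]
So for $\mu_v,\lambda_v>0$, \eqref{rate} gives their estimate $E_\delta\le C\delta^3$. The restriction to small $\delta$ is also present in their proof \cite[Section 10.4]{KCM}.
\end{remark}

\subsection{Gronwall's inequality}

\begin{lemma}\label{lem:gronwall}
Suppose that $T_1\le T$, that $T_1<T^*$, and that $(\omega,F)$ and $(\bar\omega,\bar F)$ satisfy \eqref{M} on $[0,T_1]$. Then, with $C$ independent of $\delta$ and $T_1$,
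\[
\cE(t)+\frac12\int_0^t\cD(Z,Z)\le C\int_0^t\big(\cE+\|F-\bar F\|_{L^2(\Omega_b)}^2\big)\qquad\text{for almost every }t\le T_1.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1 (Relative energy).} Integration by parts gives
\[
a(\bar X,V)=-\int_{\Omega_b}(\nabla\cdot S_e(\bar\bet))\cdot\bpsi+\int_\Gamma\big(\partial_x^4\bar\omega-S_e(\bar\bet)\be_y\cdot\be_y\big)\varphi.
\]
We use this formula to define $a(\bar X,V)$ for all $(\bpsi,\varphi)\in\cH$. Since $X$ is Lipschitz in $\cH$, we obtain $\frac d{dt}a(X,\bar X)=a(X,\bar U)+a(\bar X,U)$. Now expand
\[
\cE=E-(U,\bar U)_\omega-a(X,\bar X)+\tfrac12\|\bar U\|_\omega^2+\tfrac12a(\bar X,\bar X).
\]
For $E$ use \eqref{energy}. For $(U,\bar U)_\omega$ use \eqref{weak}, tested with $\bar U$ times a cutoff in time. For $\|\bar U\|_\omega^2$ use \eqref{reynolds}, which applies because $\omega(\cdot,x)$ is absolutely continuous for almost every $x$. The initial values cancel, and for almost every $t$ we get
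\begin{equation}\label{rel1}
\cE(t)\le\int_0^t\Big[-(\partial_t\bar U,Z)_\omega-a(\bar X,Z)-\cL(U,Z)+\cC(U,\bar U)+\frac12\int_\Gamma\zeta|\bar\bu|^2\Big].
\end{equation}
We have $\cL(U,Z)=\cD(Z,Z)+\cL(\bar U,Z)$. Also $\int_{\Omega^\omega}((\bu\cdot\nabla)\bar\bu)\cdot\bar\bu=\frac12\int_\Gamma(\bu\cdot\bn^\omega)|\bar\bu|^2$. Therefore the last two terms in \eqref{rel1} equal
\begin{multline*}
-\int_{\Omega^\omega}((\bu\cdot\nabla)\bar\bu)\cdot\bw+\int_\Gamma\Big[m(U)\big(\bu\cdot\bar\bu-\tfrac12|\bar\bu|^2\big)-\tfrac12|\bu|^2m(\bar U)\Big]\\
=-\int_{\Omega^\omega}((\bar\bu\cdot\nabla)\bar\bu)\cdot\bw+\frac12\int_\Gamma|\bar\bu|^2m(Z)+\cQ,
\end{multline*}
where we substituted $\bu=\bar\bu+\bw$ and set
\[
\cQ=-\int_{\Omega^\omega}((\bw\cdot\nabla)\bar\bu)\cdot\bw+\int_\Gamma\big(m(Z)\,\bar\bu\cdot\bw-\tfrac12|\bw|^2m(\bar U)\big).
\]
Thus
\begin{equation}\label{rel2}
\cE(t)+\int_0^t\cD(Z,Z)\le\int_0^t\big(\cQ-\cR(Z)\big),
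\end{equation}
with
\[
\cR(V)=(\partial_t\bar U,V)_\omega+\int_{\Omega^\omega}((\bar\bu\cdot\nabla)\bar\bu)\cdot\bv-\frac12\int_\Gamma|\bar\bu|^2m(V)+\cL(\bar U,V)+a(\bar X,V).
\]
The remainder $\cQ$ is quadratic in $Z$, and Lemma~\ref{lem:korn} gives
\begin{equation}\label{Qest}
|\cQ|\le C\big(\cE+\|\bw\|_{L^2(\Gamma)}^2\big)\le C\cE^{1/2}\big(\cE+\cD(Z,Z)\big)^{1/2}.
\end{equation}
The functional $\cR$ is the residual of the classical solution in the geometry of the weak one. We show next that it is controlled by the distance between the two geometries.

\textbf{Step 2 (The residual vanishes in the classical geometry).} Let $\bff=\partial_t\bar\bu+(\bar\bu\cdot\nabla)\bar\bu-\nabla\cdot\bar\sigma_f$. Integrating the fluid viscous term by parts, we find
\[
\cR(V)=\int_{\Omega^\omega}\bff\cdot\bv+\cR_{\omega,F}(V),
\]
where
\begin{align*}
\cR_{\omega,F}(V)={}&\int_\Gamma\Big[\bar\sigma_f\bn^\omega\cdot\bv-\tfrac12|\bar\bu|^2m(V)+\beta\frac{s(\bar U)s(V)}{|\btau^\omega|}\Big]+\cB(\bar p,V)-\cB(r,\bar U)+\int_{\Omega_b}A(F)\nabla\bar p\cdot\nabla r\\
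&+\int_{\Omega_b}(\rho_b\partial_t\bar\bxi\cdot\bpsi+c_0\partial_t\bar p\,r)+\rho_p\int_\Gamma\partial_t\bar\zeta\,\varphi+a_v(\bar\bxi,\bpsi)+a(\bar X,V).
\end{align*}
This functional involves $\bv$ only through its trace, which we treat as an arbitrary element of $L^2(\Gamma)^2$. It can therefore be evaluated in any geometry with the same argument $V$.

Take the geometry $(\bar\omega,\bar F)$, and let $(\bpsi,\varphi)\in W$. The identity \eqref{piola} also holds for $\bar F$. Apply it to both terms $\cB$, integrate by parts in $\Omega_b$, and use \eqref{biot}. With $\bn=\bn^{\bar\omega}$ and $\btau=\btau^{\bar\omega}$, this leaves
\begin{align*}
\cR_{\bar\omega,\bar F}(V)={}&\int_\Gamma\Big[\bar\sigma_f\bn+\big(\bar p-\tfrac12|\bar\bu|^2\big)\bn+\beta s(\bar U)\frac{\btau}{|\btau|}\Big]\cdot(\bv-\varphi\be_y)\\
&+\int_\Gamma\Big[\rho_p\partial_t\bar\zeta+\partial_x^4\bar\omega-(\bar S_b\be_y-\bar\sigma_f\bn)\cdot\be_y\Big]\varphi-\int_\Gamma\Big[m(\bar U)+A(\bar F)\nabla\bar p\cdot\be_y\Big]r.
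\end{align*}
All three brackets vanish by \eqref{plate} and \eqref{coupling}. The solid component of $Z$ is $\partial_t(X-\bar X)$. For almost every $t$, it is a limit of difference quotients, which belong to $W$, both in $\cH$ and in the seminorm of $a_v$. Hence $\cR_{\bar\omega,\bar F}(Z)=0$.

\textbf{Step 3 (Comparison of the geometries).} The field $\bff$ is smooth and vanishes on $\Omega^{\bar\omega}$ by \eqref{ns}. So $|\bff(t,x,y)|\le C|\omega-\bar\omega|(t,x)$ on $\Omega^\omega$.

In the definition of $\cR_{\omega,F}$, the second line does not depend on the geometry. The first line is linear in $\bv,\varphi,r$ on $\Gamma$ and in $\bpsi,\nabla r$ on $\Omega_b$. Its coefficients are smooth functions of $(\omega,\partial_x\omega)$ and of $F$, respectively, so they are Lipschitz on the compact range allowed by \eqref{M}. It contains no derivative of $\bpsi$, which is why viscoelasticity is not needed. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:korn},
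\begin{align*}
|\cR(Z)|&=\Big|\int_{\Omega^\omega}\bff\cdot\bw+\cR_{\omega,F}(Z)-\cR_{\bar\omega,\bar F}(Z)\Big|\\
&\le C\big(\|\omega-\bar\omega\|_{H^1}+\|F-\bar F\|_{L^2}\big)\big(\cE+\cD(Z,Z)\big)^{1/2}.
\end{align*}
Since $\|\omega-\bar\omega\|_{H^1}\le C\cE^{1/2}$, inserting this bound and \eqref{Qest} into \eqref{rel2} and applying Young's inequality proves the lemma.
\end{proof}

\subsection{Bootstrap argument}\label{sec:boot}

We follow the argument of \cite[Section 10.4]{KCM}.

\begin{lemma}\label{lem:moll}
With $C$ independent of $\delta$ and $t$,
\[
\|F-\bar F\|_{L^2}\le C\big(\|X-\bar X\|_W+\delta^{3/2}\big),\qquad\|F-\bar F\|_{L^\infty}\le C\big(\delta^{-1}\|X-\bar X\|_W+\delta\big).
\]
\end{lemma}

\begin{proof}
Write $F-\bar F=\nabla(\bet-\bar\bet)^\delta+(\nabla\bar\bet^\delta-\nabla\bar\bet)$. The extension of Section~\ref{sec:geom} is bounded from $W$ to $H^1$. The scaled kernel is bounded in $L^1$, and its $L^2$ norm is $C\delta^{-1}$. So Young's convolution inequality bounds the first term as claimed.

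The reflections match values and first derivatives, so the extension of $\bar\bet$ has a Lipschitz gradient. The second term is therefore $O(\delta)$ everywhere. Since $\varrho$ is even and $\bar\bet$ is smooth, it is $O(\delta^2)$ at distance greater than $\delta$ from $\partial\Omega_b$. The remaining strip has area $O(\delta)$, so the $L^2$ norm of the second term is $O(\delta^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $d(t)=\|\omega-\bar\omega\|_{L^\infty}+\|F-\bar F\|_{L^\infty}$. This is a continuous function on $[0,\min(T,T^*)]$. The energy inequality bounds $\|\omega\|_{H^2}$ independently of $\delta$, and the maps $\Id+\bar\bet(t)$ are uniformly bi-Lipschitz. By the perturbation argument of Section~\ref{sec:geom}, there are $\varepsilon_0>0$ and $M$, independent of $\delta$ and $t$, with the following property. Whenever $d(t)\le\varepsilon_0$, the displacement $X(t)$ is admissible and both geometries satisfy \eqref{M}.

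Lemma~\ref{lem:moll} gives $d(0)\le C\delta<\varepsilon_0$ for small $\delta$. In particular, $X_0$ is admissible. Let $T_1\le\min(T,T^*)$ be the largest time such that $d\le\varepsilon_0$ on $[0,T_1]$. Then $X(T_1)$ is admissible, so $T_1<T^*$. Lemmas~\ref{lem:gronwall} and~\ref{lem:moll} and Gronwall's inequality give \eqref{rate} for almost every $t\le T_1$. Using Lemma~\ref{lem:moll} again, and the continuity of $d$, we get
\[
d(t)\le C\big(\delta^{-1}\delta^{3/2}+\delta\big)<\varepsilon_0\qquad\text{on }[0,T_1]
\]
for small $\delta$. By maximality, $T_1=T$. Hence $T^*>T$, and \eqref{rate} holds for almost every $t\le T$.

It remains to treat the exceptional times. For time-independent $V\in\bigcup_N\cV_N$, \eqref{weak} shows that $(U(t),V)_{\omega(t)}$ agrees almost everywhere with a continuous function of $t$, which is bounded by $C\|V\|_{\omega(t)}$. For each $t$, these functions determine one element $U(t)$ of the $\|\cdot\|_{\omega(t)}$-closure of $\bigcup_N\cV_N$. This is the weakly continuous representative. By Lemma~\ref{lem:dense}, it differs from $U$ only on a null set of times, and $\bar U(t)$ lies in the same closure. Hence
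\[
\|Z(t)\|_{\omega(t)}=\sup_{0\ne V\in\bigcup_N\cV_N}\frac{(Z(t),V)_{\omega(t)}}{\|V\|_{\omega(t)}}
\]
is lower semicontinuous in $t$. So is $a(X-\bar X,X-\bar X)$, because $X$ is weakly continuous in $W$. Thus \eqref{rate} holds for every $t\in[0,T]$.
\end{proof}

\section{Conclusions}

Because the interface places no constraint on the fluid velocity, the regularized FPSI problem can be solved by a Galerkin method with a fixed basis, much as on a fixed domain. The same fact lets a classical solution serve directly as a test function. This gives consistency for poroelastic as well as poroviscoelastic media.

We have used two dimensions through the embedding $H^2(\Gamma)\subset C^1(\overline\Gamma)$, through stream functions, and through the factor $\delta^{-1}$ in Lemma~\ref{lem:moll}. We make no claim about the three-dimensional problem of \cite{BCM}, or about the limit $\delta\to0$ when no classical solution is available.

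\end{document}
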